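\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}

\title{An elementary construction of Lagrangian solutions\\
to the Vlasov--Poisson system with a point charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crippa, Ligabue and Saffirio proved that the three-dimensional repulsive
Vlasov--Poisson system with a point charge has global Lagrangian solutions.
Their proof rests on the classical existence theory for this system, on a
theorem about propagation of moments, and on the theory of flows of vector
fields whose gradient is a singular integral of a measure. We give a short,
self-contained proof that uses none of these. It consists of three elementary
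lemmas about trajectories. It recovers all the regularity of the original
solution and does not require the plasma charge to be small.
\end{abstract}

\section{Introduction}

Write $z=(x,v)\in\R^3\times\R^3$ and $K(x)=x/|x|^3$. A plasma of density
$f(t,x,v)\ge0$ and a point charge with position $\xi(t)$ and velocity $\eta(t)$
evolve according to
\begin{gather}
\partial_tf+v\cdot\nabla_xf+\bigl(E+K(x-\xi)\bigr)\cdot\nabla_vf=0,
\qquad E=K*\rho,\qquad \rho=\int f\,dv,\label{vlasov}\\
\dot\xi=\eta,\qquad \dot\eta=E(t,\xi),\label{newton}
\end{gather}
with initial data $f_0$ and $z_0=(\xi_0,\eta_0)$. As in \cite{CLS}, a solution
is \emph{Lagrangian} if $f(t)=f_0\circ Z(t,\cdot)^{-1}$, where $Z=(X,V)$ is a
flow of
\begin{equation}\label{ode}
\dot X=V,\qquad \dot V=E(t,X)+K(X-\xi(t)),\qquad Z(0,z)=z .
\end{equation}
Let $\mu=f_0\,dz$ and $M=\mu(\R^6)$, and put
\[
H=\frac{|\eta_0|^2}2+\int\Bigl(\frac{|v|^2}2+\frac1{|x-\xi_0|}\Bigr)d\mu
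+\frac12\iint\frac{d\mu(z)\,d\mu(z')}{|x-x'|},
\qquad
a_0(z)=\Bigl(1+|v|^2+\frac1{|x-\xi_0|}\Bigr)^{1/2}.
\]

\begin{theorem}
Let $0\le f_0\in L^1\cap L^\infty(\R^6)$ and $z_0\in\R^6$. Assume that
$H<\infty$ and that $\int a_0^m\,d\mu<\infty$ for some $m>6$. Then
\eqref{vlasov}--\eqref{newton} has a global Lagrangian solution with these
data. More precisely, there are $\xi\in C^2([0,\infty);\R^3)$ and a Borel map
$Z:[0,\infty)\times\R^6\to\R^6$ with the following properties.
\begin{enumerate}
\item[\rm(i)] For every $t$, the map $Z(t,\cdot)$ preserves Lebesgue measure
and is invertible up to null sets.
\item[\rm(ii)] The function $f(t)=f_0\circ Z(t,\cdot)^{-1}$ is bounded, belongs
to $C([0,\infty);L^q)$ for $1\le q<\infty$, and solves \eqref{vlasov} in
distributions.
\item[\rm(iii)] Its field $E$ is continuous and belongs to
$L^\infty(0,T;C^{0,\alpha}(\R^3))$ for every $T$, where
$\alpha=\frac{m-6}{m+3}$. Equation \eqref{newton} holds classically.
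\item[\rm(iv)] For Lebesgue-almost every $z$, the curve $Z(\cdot,z)$ is a $C^1$
solution of \eqref{ode}, and
\[
|V(t,z)|+|X(t,z)-\xi(t)|^{-1/2}\le C_0\bigl(a_0(z)+(1+t)^c\bigr)
\qquad(t\ge0).
\]
Here $C_0$ and $c$ depend only on the data.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.1]{CLS}, which assumes in addition that $M<1$.
It also contains the regularity and moment bounds listed in the first remark
after that theorem. Indeed, by (iv), every moment
$\int(|v|^2+|x-\xi|^{-1})^{k/2}f\,dz$, $k\ge0$, that is finite initially grows at
most polynomially. As in \cite{CLS}, uniqueness is not asserted.

\paragraph{Previous results.}
The model is due to Caprino and Marchioro \cite{CM}. In three dimensions,
Marchioro, Miot and Pulvirenti \cite{MMP} proved global well-posedness for
compactly supported data that vanish near the charge. Desvillettes, Miot and
Saffirio \cite{DMS} constructed weak solutions and propagated their moments
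under the hypotheses above and a smallness condition on $M$. Wu and Zhang
\cite{WZ} removed that condition. Recently Wang \cite{Wang} obtained weak
solutions from a single moment of order greater than~$2$, with much better
growth rates than ours, using optimal transport and compensated integrability.

The Lagrangian statement is due to Crippa, Ligabue and Saffirio \cite{CLS}, and
theirs is the only proof of it that we know. They approximate by the solutions
of \cite{MMP} and import the moment estimates of \cite{DMS}. They then obtain
compactness of the flows by extending the theory of \cite{BC,BBC}, which rests
on weak-$L^1$ bounds for maximal functions of singular integrals of measures.

\paragraph{What is new.}
Our contribution is a proof that needs none of these three inputs.
\begin{itemize}
\item We soften the kernel and keep the data. Picard iteration then replaces
the existence theorem of \cite{MMP}.
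\item The moment theory is replaced by Lemmas~\ref{variation} and~\ref{bound}.
The point is to work with the \emph{total variation of the velocity} of each
particle. It bounds the number of nearly straight pieces of the trajectory, so
deflections by the point charge need no separate analysis.
\item The harmonic analysis is replaced by the pointwise inequality
\eqref{kernel} for the kernel. This inequality loses a logarithm, which a
second-order equation can afford (Lemma~\ref{cauchy}). Renormalized flows and
superlevel estimates are not needed.
\end{itemize}
We use only textbook measure theory and ODE theory, and the inequalities of
H\"older and Young.

\paragraph{Sources of the ideas.}
The construction for a Lipschitz kernel is classical; see \cite{Dob}. The
relative energy \eqref{rel} comes from \cite{CM,MMP}, and the virial inequality
\eqref{virial} from \cite{DMS}. Applying the latter to a group of particles of
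small mass on a short time interval is also done in \cite{Wang}, with a
different choice of the group. The splitting in Lemma~\ref{bound} is a variant
of the method of Pfaffelmoser and Schaeffer \cite{Pf,Sch}, which was applied to
moments by Pallard \cite{Pal}. Lemma~\ref{cauchy} uses the logarithmic functional
of Crippa and De~Lellis \cite{CDL}, with different weights for position and
velocity as in \cite{BBC}. A square root of a logarithm appears as the relative
weight in \cite{LP}.

\paragraph{Conventions.}
We fix an arbitrary $T\ge1$ and work on $[0,T]$. The letter $C_0$ denotes
constants that depend only on the data and $m$. The letter $C$ denotes constants
of the form $C_0T^c$, with $c$ depending only on $m$. Neither depends on the
softening parameter $\e$. We put $p=1+m/3>3$, so that $\alpha=1-3/p$ and the
conjugate exponent satisfies $1<p'<3/2$.

Suppose that $0\le g(x,v)\le\|f_0\|_\infty$ and $\sigma=\int g\,dv$. Then
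\begin{equation}\label{interp}
\int\sigma^{1+k/3}dx\le C_0\int|v|^kg\,dz\quad(k=2,m),
\qquad
\bigl\||x|^{-2}*\sigma\bigr\|_\infty\le\|\sigma\|_1+C_0\|\sigma\|_p .
\end{equation}
For the first bound, optimize $\sigma\le C_0R^3+R^{-k}\int|v|^kg\,dv$ in $R$.
For the second, split the kernel at $|x|=1$ and use H\"older's inequality.

\section{The softened system}

For $\e>0$ let $W_\e(x)=(|x|^2+\e^2)^{-1/2}$ and
$K_\e=-\nabla W_\e=xW_\e^3$. Thus $|K_\e(x)|\le|x|^{-2}$. We treat the charge as
one more particle: with $\nu=\mu+\delta_{z_0}$, consider
\[
\ddot X(t,z)=\int K_\e\bigl(X(t,z)-X(t,z')\bigr)\,d\nu(z'),
\qquad (X,\dot X)(0,z)=z\in\R^6 .
\]
The measure $\nu$ is finite, and $K_\e$ is bounded and Lipschitz. So Picard
iteration for $X-x-tv$ in $C_b([0,T]\times\R^6)$ gives a unique solution for
every $T$. We omit the dependence on $\e$ until Section~\ref{compact}, and set
\begin{gather*}
V=\dot X,\qquad Z=(X,V),\qquad (\xi,\eta)(t)=Z(t,z_0),\qquad Y=X-\xi,\\
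E(t,x)=\int K_\e\bigl(x-X(t,z)\bigr)\,d\mu(z),\qquad
G(t,x)=E(t,x)+K_\e(x-\xi(t)).
\end{gather*}
Then $Z$ is the flow of the divergence-free field $(v,G)$, which is smooth and
Lipschitz in $z$. Hence each $Z(t,\cdot)$ is a volume-preserving
diffeomorphism. With $f(t)=f_0\circ Z(t,\cdot)^{-1}$ and $\rho=\int f\,dv$, we
have $0\le f\le\|f_0\|_\infty$, $\|\rho\|_1=M$ and $E=K_\e*\rho$. Since $K_\e$
is odd,
\begin{equation}\label{motion}
\dot\eta=E(t,\xi)=-\int K_\e(Y)\,d\mu,\qquad
\ddot Y=K_\e(Y)+E(t,X)-\dot\eta .
\end{equation}

Differentiation and the oddness of $K_\e$ show that
\[
\frac12\int|V|^2d\nu
+\frac12\iint W_\e\bigl(X(t,z)-X(t,z')\bigr)\,d\nu(z)\,d\nu(z')
\]
is constant in time. Subtract the constant contribution of the pair
$(z_0,z_0)$. What remains is initially at most $H$. Together with
\eqref{interp}, this gives
\begin{equation}\label{energy}
\int|V|^2d\mu+|\eta|^2\le2H,\qquad \int|\dot Y|\,d\mu\le C_0,\qquad
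\|\rho\|_{5/3}\le C_0 .
\end{equation}
Young's inequality, with $\frac35+\frac35+\frac45=2$, then gives
\begin{equation}\label{mean}
\int|E(t,X)|\,d\mu\le\iint\frac{\rho(x)\rho(y)}{|x-y|^2}\,dx\,dy
\le M^2+\bigl\||x|^{-2}\bigr\|_{L^{5/4}(|x|\le1)}\|\rho\|_{5/3}^2\le C_0 .
\end{equation}

Finally, let $a(t,z)=\bigl(1+|\dot Y|^2+2W_\e(Y)\bigr)^{1/2}$. By
\eqref{motion}, $a\dot a=\dot Y\cdot(E(t,X)-\dot\eta)$; the force of the charge
cancels. Therefore
\begin{equation}\label{rel}
|\dot a|\le|E(t,X)|+|\dot\eta|,\qquad a(0,z)\le C_0a_0(z).
\end{equation}

\section{Uniform bounds on trajectories}

For $z$ with $x\ne\xi_0$ put
\[
Q(z)=\int_0^T|E(t,X(t,z))|\,dt,\qquad b(z)=a_0(z)+Q(z)\ge1 .
\]
By \eqref{mean}, $\int b\,d\mu\le C$.

\begin{lemma}\label{variation}
We have
$\displaystyle\sup_{t\le T}|V(t,z)|+\int_0^T|\dot V(t,z)|\,dt\le C\,b(z)$.
\end{lemma}

\begin{proof}
The function $\phi(y)=(|y|^2+\kappa^2)^{1/2}$ is convex, so
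$\frac d{dt}\bigl(\nabla\phi(Y)\cdot\dot Y\bigr)\ge\nabla\phi(Y)\cdot\ddot Y$.
Moreover $|\nabla\phi|\le1$, and $\nabla\phi\cdot K_\e\uparrow|K_\e|$ as
$\kappa\downarrow0$. Integrating over an interval $J=[s,s']$ and using
\eqref{motion}, we obtain
\begin{equation}\label{virial}
\int_J|K_\e(Y)|\,dt\le|\dot Y(s)|+|\dot Y(s')|+\int_J|E(t,X)|\,dt+A_J,
\qquad A_J:=\int_J|\dot\eta|\,dt<\infty .
\end{equation}

Let $N=\{z:\min_J|Y(\cdot,z)|\le r\}$. If $z\in N$, then $|Y(s)|\le2r$ or
$\int_J|\dot Y|\,dt\ge r$. So \eqref{energy} and the inequalities of H\"older
and Chebyshev give $\mu(N)\le C_0(r^{6/5}+|J|/r)$. Fix $r$ and then $\tau\le1$,
depending only on the data, so that $\mu(N)\le\frac12$ whenever $|J|\le\tau$.
For such $J$, use \eqref{virial} on $N$ and $|K_\e(Y)|\le r^{-2}$ off $N$. By
\eqref{motion}--\eqref{mean},
\[
A_J\le\int\!\!\int_J|K_\e(Y)|\,dt\,d\mu\le C_0+\tfrac12A_J+Mr^{-2}.
\]
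Thus $A_J\le C_0$, and summing over intervals gives $A_{[0,T]}\le C$.

Now \eqref{rel} gives $|\dot Y|\le a\le Cb$, and so $|V|\le Cb$. Finally,
\eqref{virial} with $J=[0,T]$ gives
$\int_0^T|\dot V|\,dt\le Q+\int_0^T|K_\e(Y)|\,dt\le Cb$.
\end{proof}

\begin{lemma}\label{bound}
We have $b\le2a_0+C$. Consequently, for all $t\le T$,
\begin{equation}\label{uniform}
\int|V|^m\,d\mu+\|\rho\|_p+\|E\|_\infty\le C,
\qquad\text{and}\qquad |\dot a|\le C\ \text{ along every trajectory.}
\end{equation}
\end{lemma}

\begin{proof}
Let $P\ge1$ be the least number such that $b\le P$ on the set $\{b>2a_0\}$.
It is finite, because $b<2Q\le2TM\|K_\e\|_\infty$ on that set. We claim that
\begin{equation}\label{claim}
Q(z_*)\le CP^{16/17}\qquad\text{whenever } b(z_*)\le P .
\end{equation}
This gives $P\le\max(1,2CP^{16/17})$, hence $P\le C$ and $b\le2a_0+C$. Then
$|V|\le Ca_0$ by Lemma~\ref{variation}, and \eqref{uniform} follows from
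\eqref{interp}, \eqref{motion} and \eqref{rel}.

To prove \eqref{claim}, put $U(t,z)=X(t,z)-X(t,z_*)$, so that
\[
Q(z_*)\le\int_0^T\!\!\int|U|^{-2}\,d\mu\,dt .
\]
Let $1\le w\le P$ and $\ell>0$. We cover the pairs $(t,z)$ by four sets.

\smallskip\noindent
(1) \emph{$b(z)>P$.} Here $b\le2a_0$ by the choice of $P$, so $|V|\le Ca_0$.
The $m$-th velocity moment of these particles is therefore at most $C$. By
\eqref{interp} they contribute at most $C$.

\smallskip\noindent
(2) \emph{$|V|\le w$ or $|\dot U|\le w$.} At each time the velocities lie in
two balls of radius $w$, so the spatial density of these particles is at most
$\min(C_0w^3,\rho)$. Split at $|U|=r$, and use H\"older's inequality with
$\|\rho\|_{5/3}\le C_0$ on the outer part. The contribution is at most
$C(w^3r+r^{-4/5})$. With $r=w^{-5/3}$ this is at most $Cw^{4/3}$.

\smallskip\noindent
(3) \emph{$b(z)\le P$ and $|U|\le\ell$.} Here $|V|\le CP$, so the spatial
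density is at most $CP^3$. The contribution is at most $CP^3\ell$.

\smallskip\noindent
(4) \emph{$b(z)\le P$, $|V|>w$, $|\dot U|>w$ and $|U|>\ell$.} Every $z$ that
occurs here satisfies $Cb(z)>w$. Since $\int b\,d\mu\le C$, these $z$ have total
$\mu$-measure at most $C/w$. Fix one of them. By Lemma~\ref{variation},
$\int_0^T|\ddot U|\,dt\le CP$. So $[0,T]$ splits into at most $CP/w$ intervals
$J$ with $\int_J|\ddot U|\,dt\le w/2$. If $|\dot U|>w$ somewhere on $J$, then
there is a unit vector $e$ with $e\cdot\dot U\ge w/2$ on all of $J$. The
substitution $u=e\cdot U$ gives
\[
\int_{J\cap\{|U|>\ell\}}\frac{dt}{|U|^2}
\le\frac2w\int_\R\min(\ell^{-2},u^{-2})\,du=\frac8{w\ell}.
\]
The contribution of this set is therefore at most $CP/(w^3\ell)$.

\smallskip
Altogether,
\[
Q(z_*)\le C\Bigl(1+w^{4/3}+P^3\ell+\frac P{w^3\ell}\Bigr).
\]
With $w=P^{12/17}$ and $\ell=P^{-35/17}$, each of the last three terms equals
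$P^{16/17}$.
\end{proof}

\section{Compactness}\label{compact}

Take $\e=1/n$ and attach the index $n$ to the objects constructed above.
Letters without an index now denote limits. Subsequences are chosen diagonally
in $T\in\mathbb N$ and are not relabelled.

\paragraph{The fields.}
Since $1<p'<3/2$, both $K-K_1$ and $K(\cdot+y)-K$ belong to $L^{p'}(\R^3)$. By
scaling,
\begin{equation}\label{scaling}
\|K-K_\kappa\|_{p'}\le C_0\kappa^\alpha,\qquad
\|K(\cdot+y)-K\|_{p'}\le C_0|y|^\alpha .
\end{equation}
Hence, by \eqref{uniform},
\begin{equation}\label{approx}
\|E_n-K_\kappa*\rho_n\|_\infty\le C(n^{-\alpha}+\kappa^\alpha).
\end{equation}
For fixed $\kappa$, the functions
$K_\kappa*\rho_n=\int K_\kappa(x-X_n(t,z))\,d\mu(z)$ are Lipschitz in $(t,x)$,
uniformly in $n$, by \eqref{energy}. So the bounded sequence $(E_n)$ is
equicontinuous. The curves $(\xi_n,\eta_n)$ are uniformly Lipschitz. By the
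Arzel\`a--Ascoli theorem, along a subsequence,
\[
E_n\to E,\qquad(\xi_n,\eta_n)\to(\xi,\eta)\qquad\text{locally uniformly.}
\]
It follows that $G_n\to G:=E+K(x-\xi)$ locally uniformly on
$\{(t,x):x\ne\xi(t)\}$.

\paragraph{Confinement.}
Let $O_s=\{z:x\ne\xi(s)\}$, an open set of full measure. Let $Z_n(t,s,z)$ be
the trajectory of $(v,G_n)$ that passes through $z$ at time $s\in[0,T]$.
\begin{itemize}
\item[$(*)$] \emph{For each compact $\Omega\subset O_s$ there is a compact set
$S\subset\{(t,z):z\in O_t\}$ that contains $(t,Z_n(t,s,z))$ for all
$t\in[0,T]$, all $z\in\Omega$ and all large $n$.}
\end{itemize}
Indeed, on these trajectories $a_n$ is bounded at time $s$, uniformly for large
$n$. By \eqref{uniform} it is bounded on $[0,T]$, say by $A$. This bounds $V_n$,
hence $X_n$, and gives $|X_n-\xi_n|+1/n\ge2/A^2$. So $|X_n-\xi|\ge1/A^2$ for
large $n$.

\begin{lemma}\label{cauchy}
For each $s\in[0,T]$ and each compact $\Omega\subset O_s$, the maps
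$z\mapsto Z_n(\cdot,s,z)$, with values in $C([0,T];\R^6)$, form a Cauchy
sequence in Lebesgue measure on $\Omega$.
\end{lemma}

\begin{proof}
Let $\lambda\ge1$, $\delta=e^{-\lambda^2}$ and
$k(x)=|x|^{-2}(|x|+\delta)^{-1}$, with $k(0)=\infty$. For all $\e>0$,
\begin{equation}\label{kernel}
|K_\e(x)-K_\e(y)|\le4\,(|x-y|+\delta)\,\bigl(k(x)+k(y)\bigr).
\end{equation}
To see this, let $0<r=|x|\le|y|$. The left side is at most $2r^{-2}$. It is
also at most $4|x-y|r^{-3}$, because
$K_\e(x)-K_\e(y)=(x-y)W_\e^3(y)+x\,(W_\e^3(x)-W_\e^3(y))$ and the radial
derivative of $W_\e^3$ has modulus at most $3r^{-4}$ beyond radius $r$. Multiply
the first bound by $\delta$ and the second by $r$, and add.

Convolve \eqref{kernel} with the measure $\rho_n(t)\,dx+\delta_{\xi_n(t)}$,
which has mass $M+1$. With $g_n=4k*\rho_n+4k(\cdot-\xi_n)$, we get
\begin{equation}\label{lip}
|G_n(t,x)-G_n(t,y)|\le(|x-y|+\delta)\bigl(g_n(t,x)+g_n(t,y)\bigr).
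\end{equation}
For every ball $B\subset\R^3$ we have $\int_Bk\le4\pi\log(1+1/\delta)+|B|$, and
so
\begin{equation}\label{log}
\int_Bg_n(t,x)\,dx\le C_0(\lambda^2+|B|).
\end{equation}

Take $n,j$ so large that $(*)$ applies and $|G_n-G_j|\le\delta$ on $S$. Along
the two trajectories through $z\in\Omega$ at time $s$, put
\[
D(t,z)=\delta+|X_n-X_j|+\lambda^{-1}|V_n-V_j| .
\]
Then $D(s,z)=\delta$. By \eqref{lip}, for almost every $t$,
\[
\frac{|\dot D|}{D}\le\lambda+\frac{1+g_n(t,X_n)+g_n(t,X_j)}\lambda .
\]
Integrate over $t$ and $z$. Both flows preserve volume and keep $\Omega$ in a
fixed bounded set, so \eqref{log} yields
\[
\int_\Omega\sup_{t\le T}\log\frac{D(t,z)}\delta\,dz\le C'\lambda,
\]
where $C'$ does not depend on $\lambda,n,j$. Since $|Z_n-Z_j|\le\lambda D$,
Chebyshev's inequality gives
\[
\limsup_{n,j\to\infty}\,
\Bigl|\Bigl\{z\in\Omega:\ \sup_{t\le T}|Z_n-Z_j|>\lambda e^{-\lambda^2/2}\Bigr\}\Bigr|
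\le\frac{C'\lambda}{\lambda^2/2}=\frac{2C'}\lambda .
\]
Now let $\lambda\to\infty$.
\end{proof}

\section{Proof of the theorem}

Apply Lemma~\ref{cauchy} with $s=0$. Along a further subsequence, for almost
every $z\in O_0$, the curves $Z_n(\cdot,0,z)$ converge locally uniformly on
$[0,\infty)$ to a curve $Z(\cdot,z)$. On the remaining null set put $Z(t,z)=z$.

\paragraph{The equations of motion.}
By $(*)$ with $\Omega=\{z\}$, the limit curve avoids the charge and
$G_n(t,X_n)\to G(t,X)$ uniformly on $[0,T]$. So $Z(\cdot,z)$ is a $C^1$ solution
of \eqref{ode}, with $E=\lim E_n$. Likewise $E_n(t,\xi_n)\to E(t,\xi)$ uniformly,
so $\xi\in C^2$ and \eqref{newton} holds. By \eqref{rel} and \eqref{uniform} we
have $a_n\le C_0a_0+C$. Letting $n\to\infty$ and taking $T=1+t$ gives the bound
in (iv).

\paragraph{The flow is invertible and preserves volume.}
Fix $t$. Put $\Phi_n=Z_n(t,0,\cdot)$, $\Phi=Z(t,\cdot)$ and
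$\Psi_n=\Phi_n^{-1}=Z_n(0,t,\cdot)$. By Lemma~\ref{cauchy} with $s=t$, the maps
$\Psi_n$ converge locally in measure to a map $\Psi$. By $(*)$, we have
$\Phi\in O_t$ and $\Psi\in O_0$ almost everywhere.

Let $u\in C_c(O_t)$. By $(*)$, the functions $u\circ\Phi_n$ are supported in a
fixed bounded set. They therefore converge to $u\circ\Phi$ in $L^1$, and
$\int u\circ\Phi\,dz=\int u\,dz$. Hence $\Phi$ preserves Lebesgue measure. By
density, $u\circ\Phi_n\to u\circ\Phi$ in $L^1$ for every $u\in L^1(\R^6)$. The
same argument applies to $\Psi_n$ and $\Psi$. All these compositions are
isometries of $L^1$, so
\[
u=(u\circ\Psi_n)\circ\Phi_n\longrightarrow u\circ\Psi\circ\Phi
\qquad\text{in }L^1 .
\]
Letting $u$ run through the indicators of rational balls, we get
$\Psi\circ\Phi=\mathrm{id}$ almost everywhere. In the same way
$\Phi\circ\Psi=\mathrm{id}$ almost everywhere. This proves (i).

\paragraph{The field is generated by $f$.}
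Let $f(t)=f_0\circ Z(t,\cdot)^{-1}$ and $\rho=\int f\,dv$. By (i), $f(t)\,dz$ is
the image of $\mu$ under $Z(t,\cdot)$. Fatou's lemma, \eqref{uniform} and
\eqref{interp} give $\|\rho(t)\|_p\le C$. By dominated convergence,
\[
K_\kappa*\rho_n=\int K_\kappa(x-X_n(t,z))\,d\mu(z)\longrightarrow K_\kappa*\rho
\qquad\text{at every }(t,x).
\]
Let $n\to\infty$ and then $\kappa\to0$ in \eqref{approx}. By \eqref{scaling}, we
obtain $E=K*\rho$ everywhere, and $|E(t,x+y)-E(t,x)|\le C|y|^\alpha$. This
completes the proof of (iii) and (iv).

\paragraph{The Vlasov equation.}
Almost all trajectories are continuous and $\|f(t)\|_2$ is constant. So
$t\mapsto f(t)$ is weakly, hence strongly, continuous in $L^2$. Since $f\ge0$
has constant mass, it is continuous in $L^1$ by Scheff\'e's lemma. Being bounded,
it is continuous in every $L^q$ with $1\le q<\infty$.

Finally, let $\varphi\in C_c^1([0,\infty)\times\R^6)$ and integrate
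$\frac d{dt}\varphi(t,Z(t,z))$ with respect to $dt\,d\mu$. Fubini's theorem
applies because $f$ is bounded and $G$ is locally integrable. We get
\[
\int_0^\infty\!\!\int f\,\bigl(\partial_t\varphi+v\cdot\nabla_x\varphi
+G\cdot\nabla_v\varphi\bigr)\,dz\,dt=-\int f_0\,\varphi(0,\cdot)\,dz .
\]
This proves (ii), and the theorem. \qed

\end{document}
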